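\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\newtheorem{numclaim}{Claim}
\newenvironment{subproof}{\noindent\textit{Proof of Claim.}}{\hfill$\blacksquare$\medskip}
\newcommand{\restate}[2]{\medskip\noindent\textbf{Theorem~\ref{#1}.} \textit{#2}}

\title{On the Parameterized Complexity of Directed Hamiltonicity below the Ghouila-Houri and Woodall Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Directed Hamiltonicity below the Ghouila-Houri and Woodall Conditions}
\institute{}

\begin{document}
\maketitle

A digraph on $n$ vertices is Hamiltonian if all its in- and out-degrees are at least $n/2$ (Ghouila-Houri), and more generally if $d^+(u)+d^-(v)\ge n$ for every missing arc $uv$ (Woodall). Fomin et al.~[SODA'22] asked how hard Hamiltonicity becomes when Ghouila-Houri's condition is relaxed by a parameter $k$, and noted that even the case $k=1$ was open.

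We answer this question by giving the following deterministic kernels:
\begin{enumerate}
\item a kernel with $\Oh(k)$ vertices, and hence a $2^{\Oh(k)}+n^{\Oh(1)}$ time algorithm, when Woodall's bound is lowered by $k$ and $k$ vertices are exempt from it,
\item the same for Ghouila-Houri's condition and for the undirected conditions of Dirac and Ore,
\item a kernel with $K^{\Oh(1)}k$ vertices for every digraph that has a subgraph with $D(n-k)$ arcs and all in- and out-degrees at most $D$, for some $D\ge n/K$.
\end{enumerate}
The proofs turn Hamiltonicity into a connected flow problem on few nodes and apply the proximity method of Mannens et al.~[WG'21] to it.

\section{Introduction}

The theorems of Dirac~\cite{Dirac} and Ore~\cite{Ore} guarantee a Hamiltonian cycle in every graph whose degrees are large enough. For graphs that narrowly miss these bounds the problem is no longer trivial, but it stays tractable. H\"aggkvist~\cite{Haggkvist} gave an $n^{\Oh(k)}$ time algorithm for minimum degree $n/2-k$. Jansen, Kozma and Nederlof~\cite{JKN} improved this to $2^{\Oh(k)}n^{\Oh(1)}$. They also found a kernel with $\Oh(k)$ vertices for graphs in which $n-k$ vertices have degree at least $n/2$, while a polynomial kernel for minimum degree $n/2-k$ was left open. Fomin, Golovach, Sagunov and Simonov~\cite{FGSS} then handled both relaxations at once in time $2^{\Oh(k)}n^{\Oh(1)}$.

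The directed counterparts of these two theorems are due to Ghouila-Houri~\cite{GH} and Woodall~\cite{Woodall}. The algorithms above do not carry over to them, since they rest on undirected tools such as the Bondy--Chv\'atal closure and the reversal of subpaths. Fomin et al.~\cite[Open Question~3]{FGSS} ask for the complexity of the corresponding relaxation of Ghouila-Houri's condition, and point out that no polynomial time algorithm is known for $k=1$. A neighbouring question has a negative answer: Czy\.zewska and Pilipczuk~\cite{CP} showed that in $2$-connected digraphs it is \textsf{NP}-hard to find a cycle whose length exceeds the minimum semidegree by a constant.

We approach the question from the \textsc{Connected Flow} problem. Mannens, Nederlof, Swennenhuis and Szil\'agyi~\cite{MNSS}, extending a lemma of Kowalik et al.~\cite{Kowalik}, showed that some optimal connected flow is close to an optimal flow that ignores connectivity. They decompose the difference of the two flows into tours and keep only the few tours needed for a small witness of connectivity. Most of the relaxed flow can then be frozen and contracted. We show that a Hamiltonian cycle in a dense digraph can be treated in the same way.

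\paragraph*{Our Contributions.}
We call a digraph \emph{$k$-Woodall} if it has a set $Y$ of at most $k$ vertices such that
\begin{equation}\label{eq:woodall}
d^+(u)+d^-(v)\ge n-k\quad\text{for all distinct }u,v\notin Y\text{ such that $uv$ is not an arc.}
\end{equation}
Degrees are measured in the whole digraph, and $Y$ need not be given.

\begin{theorem}\label{thm:woodall}
\textsc{Directed Hamiltonicity} on $k$-Woodall digraphs has a kernel with $\Oh(k)$ vertices, and can be solved in time $2^{\Oh(k)}+n^{\Oh(1)}$.
\end{theorem}

This settles the question of Fomin et al.\ and supplies the kernel missing from~\cite{JKN}:

\begin{corollary}\label{cor:gh}
The conclusions of Theorem~\ref{thm:woodall} hold for digraphs in which at least $n-k$ vertices have in- and out-degree at least $n/2-k$. They also hold for undirected graphs in which, outside a set of $k$ vertices, every two non-adjacent vertices have degree sum at least $n-k$.
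\end{corollary}

Every digraph on $k$ vertices is $k$-Woodall. So a kernel with $o(k)$ vertices could be iterated to give $\mathsf{P}=\mathsf{NP}$. Because our kernel is linear, faster algorithms for general digraphs also transfer: a running time of $2^{o(n)}$, as announced in~\cite{AfterETH}, becomes $2^{o(k)}+n^{\Oh(1)}$.

We derive Theorem~\ref{thm:woodall} from a result in which the value $n/2$ plays no role. A digraph is \emph{$(K,k)$-spread} if, for some integer $D$ with $n/K\le D\le n$, it has a spanning subgraph with at least $D(n-k)$ arcs in which all in- and out-degrees are at most $D$. Giving these arcs weight $1/D$ yields an almost perfect fractional cycle factor with small entries. This will be our relaxed solution.

\begin{theorem}\label{thm:spread}
\textsc{Directed Hamiltonicity} on $(K,k)$-spread digraphs has a kernel with $K^{\Oh(1)}k$ vertices.
\end{theorem}

The bound is polynomial in $K$, so the theorem is meaningful for degrees as small as $n^{1-\Omega(1)}$. For example, $D$-regular digraphs have a kernel with $(n/D)^{\Oh(1)}$ vertices. The closest published algorithm is that of Patel and Stroh~\cite{PS}. For fixed $K$ it decides in polynomial time whether a regular graph of degree at least $n/K$ has a cycle that misses at most $100K^2$ vertices.

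Besides~\cite{Kowalik,MNSS}, we borrow several ideas. Splitting a dense regular graph into expanders, and joining and balancing these with a path system, is the method of K\"uhn, Lo, Osthus and Staden~\cite{KLOS}. Gruslys and Letzter~\cite{GL} used flows for the balancing. Lo, Patel and Y{\i}ld{\i}z~\cite{LPY1,LPY2} developed the method for digraphs, with separate partitions for tails and heads, and Patel and Stroh~\cite{PS} computed such decompositions spectrally. Our two uses of K\H{o}nig's theorem follow the matching-based kernels in~\cite{BJK,JKN}. The new ingredients are an exact criterion of size linear in $k$ (Lemma~\ref{lem:plan}) and a decomposition with only polynomial loss in $K$ (Lemma~\ref{lem:hubs}).

\paragraph*{Notation and Formal Problem Definitions.}
A digraph $G=(V,A)$ has $n$ vertices and no loops or parallel arcs. Cycles of length two are allowed. The parameters $k\ge1$ and $K\ge2$ are integers, $[m]=\{1,\dots,m\}$, and $0\in\N$. All hidden constants are absolute.

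Every vertex $v$ has two \emph{copies}, $v^+$ and $v^-$, which form the sets $V^+$ and $V^-$. An arc $uv$ \emph{covers} $u^+$ and $v^-$. The \emph{degree} of a copy is the number of arcs that cover it. A \emph{linear forest} is a set of arcs that covers every copy at most once and contains no cycle. Its \emph{paths} are its maximal paths, where a vertex on no arc counts as a path.

\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Directed Hamiltonicity}\\
\textbf{Input:} A digraph $G$, and the parameters of the class it belongs to.\\
\textbf{Task:} Decide whether $G$ has a directed cycle through all its vertices.
\end{minipage}}\medskip

\noindent A \emph{kernel with $f$ vertices} is a deterministic polynomial time algorithm that outputs a digraph on at most $f$ vertices that is Hamiltonian if and only if $G$ is.

\paragraph*{Organization.}
Section~\ref{sec:woodall} reduces Theorem~\ref{thm:woodall} to Theorem~\ref{thm:spread}. Section~\ref{sec:spread} contains the proximity argument and proves Theorem~\ref{thm:spread} from a decomposition lemma, which is proved in Section~\ref{sec:hubs}. Open questions are in Section~\ref{sec:conc}. Appendix~\ref{app:tools} states the results we use from the literature.

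\section{Parameterization by distance from Woodall's condition}\label{sec:woodall}

A $k$-Woodall digraph may have many vertices of small degree. We first shrink it until these degrees are linear in the number of vertices, and then show that the result is spread.

The pairs that violate the inequality in~\eqref{eq:woodall} form a graph with a vertex cover of size at most $k$. The ends of a maximal matching form a cover of size at most $2k$. After doubling $k$ we may therefore assume that $Y$ is known. We also assume $Y\ne V$, since otherwise $G$ is already a kernel.

\begin{lemma}\label{lem:cover}
Let $p\ge1$ and $n\ge100p$. Let $B$ be a set of at most $p$ copies such that all other copies have degree at least $9n/10$. Then $G$ is Hamiltonian if and only if some linear forest covers $B$.
\end{lemma}
\begin{proof}
In a Hamiltonian cycle at most $p<n$ arcs cover a copy in $B$, and these arcs form a linear forest. Conversely, take a minimal linear forest that covers $B$. It has at most $p$ arcs. Contract each path, keeping the arcs that enter its first vertex and those that leave its last vertex. All in- and out-degrees are then at least $9n/10-p-1\ge n/2$, so Theorem~\ref{thm:GH} applies.\qed
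\end{proof}

\begin{lemma}\label{lem:shrink}
Let $G$ and $Y$ satisfy~\eqref{eq:woodall}, and let $\mu$ be the least degree of a copy of a vertex outside $Y$. In polynomial time one can compute an equivalent digraph on a subset of at most $6000(k+\mu)$ vertices that again satisfies~\eqref{eq:woodall}, and in which all copies of vertices outside $Y$ still have degree at least $\mu$.
\end{lemma}
\begin{proof}
Let $p=60(k+\mu)$. If $n\le100p$ we return $G$. By symmetry suppose that $d^+(u)=\mu$ for some $u\notin Y$. By~\eqref{eq:woodall}, all but at most $\mu+k+1$ vertices $v$ have $n-d^-(v)\le k+\mu$. Hence
\[
\sum_v (n-d^+(v))=\sum_v (n-d^-(v))\le 3n(k+\mu).
\]
So the set $B$ of copies of degree below $9n/10$ has size at most $p$. Let $V_B$ be the set of vertices with a copy in $B$, and let $Q=V\setminus V_B$.

Form a bipartite graph on $B\cup Q$ by joining a copy $a$ to a vertex $v$ if some arc covers $a$ and has $v$ as its other end. By K\H{o}nig's theorem we can compute a vertex cover $B'\cup Q'$, with $B'\subseteq B$, $Q'\subseteq Q$ and $|Q'|\le p$, together with a matching of $B'$ into $Q\setminus Q'$. Put $B''=B\setminus B'$. Every arc that covers a copy in $B''$ lies inside $V_B\cup Q'$.

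A minimal linear forest covering $B''$ thus lies inside $V_B\cup Q'$. It extends to a linear forest covering $B$: add the matching arc of every uncovered copy in $B'$. Each added arc has an end that lies on no other arc, so no cycle appears. By Lemma~\ref{lem:cover}, $G$ is Hamiltonian if and only if some linear forest covers $B''$.

Choose a set of $n^*=100p$ vertices containing $V_B\cup Q'$. Let $G^*$ be the subgraph induced by this set, with all arcs $uv$ added for which $u\neq v$ and $u^+,v^-\notin B''$. The arcs that cover copies in $B''$ are the same in $G$ and in $G^*$. All other copies have degree at least $n^*-p-1\ge9n^*/10\ge\mu$ in $G^*$. By Lemma~\ref{lem:cover}, $G^*$ is equivalent to $G$.

Finally, let $uv$ be a missing arc of $G^*$. It is also missing in $G$, and one of $u^+,v^-$ lies in $B''$ and has kept its degree. The other has lost at most $n-n^*$. So~\eqref{eq:woodall} is preserved.\qed
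\end{proof}

\begin{lemma}\label{lem:isspread}
Let $0<\alpha\le1$ and $n\ge8/\alpha$. If~\eqref{eq:woodall} holds and all copies of vertices outside $Y$ have degree at least $\alpha n$, then $G$ is $(\lceil16/\alpha\rceil,3k)$-spread.
\end{lemma}
\begin{proof}
Let $D=\lfloor\alpha n/8\rfloor\ge\alpha n/16$, and let $e(S,T)$ count the arcs from $S$ to $T$. By the max-flow min-cut theorem, the largest subgraph with all in- and out-degrees at most $D$ has
\[
\min_{S,T\subseteq V}\bigl(D(2n-|S|-|T|)+e(S,T)\bigr)
\]
arcs. Removing $Y$ from $S$ and $T$ lowers $|S|+|T|$ by at most $2k$. It therefore suffices to show $e(S,T)\ge Dt$ whenever $S,T$ avoid $Y$ and $t:=|S|+|T|-n-k>0$. By symmetry let $|S|\le|T|$. Then $|T|>n/2$ and $t\le|S|$.

If $|S|\le\alpha n/2$, then $n-|T|\le\alpha n/2$. So each vertex of $S$ has at least $\alpha n/2$ out-neighbours in $T$, and $e(S,T)\ge D|S|\ge Dt$.

Now let $|S|>\alpha n/2$. If each vertex of $S$ has at least $t/4$ out-neighbours in $T$, then $e(S,T)\ge\alpha nt/8\ge Dt$. Otherwise let $u\in S$ have fewer. There are at least $3|T|/4-1\ge n/4$ vertices $v\in T\setminus\{u\}$ for which $uv$ is missing. For each of them~\eqref{eq:woodall} gives $e(\{u\},T)+e(S,\{v\})\ge t$. Hence $e(S,T)\ge\frac n4\cdot\frac{3t}4\ge Dt$.\qed
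\end{proof}

\restate{thm:woodall}{\textsc{Directed Hamiltonicity} on $k$-Woodall digraphs has a kernel with $\Oh(k)$ vertices, and can be solved in time $2^{\Oh(k)}+n^{\Oh(1)}$.}

\begin{proof}
Apply Lemma~\ref{lem:shrink}, and let $n^*\le6000(k+\mu)$ be the order of the result. If $n^*\le96000k$ we have a kernel. Otherwise $\mu>k$, so $\mu\ge n^*/12000$. By Lemma~\ref{lem:isspread} the digraph is $(192000,3k)$-spread, and Theorem~\ref{thm:spread} reduces it to $\Oh(k)$ vertices. We solve the kernel with the Held--Karp algorithm~\cite{HK}.\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:gh}]
The digraphs in the statement are $2k$-Woodall. For an undirected graph with $n\ge3$, replace every edge by two opposite arcs. The resulting kernel can be made undirected by the standard reduction that replaces each vertex by a path on three vertices.\qed
\end{proof}

\section{Parameterization by distance from a dense regular subgraph}\label{sec:spread}

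We will group the copies into $\Oh(K)$ \emph{hubs}, inside which arcs can be chosen almost freely. The arcs of a Hamiltonian cycle that run between hubs then form a flow on the hubs. This flow may have a value linear in $n$. We show that it can be moved close to a flow $z$ that we can compute, after which most of $z$ is frozen.

\subsection{Moving a flow towards the relaxation}

A \emph{flow} on $[m]$ assigns a value $z_{ij}\in\N$ to every ordered pair of distinct $i,j\in[m]$. Its net outflow at $j$ is $\partial z(j)=\sum_i z_{ji}-\sum_i z_{ij}$. The next lemma is our version of the proximity lemma of~\cite{Kowalik,MNSS}. In our application the witness of connectivity can be chosen only after the new flow is known, and the last property leaves room for it.

\begin{lemma}\label{lem:prox}
Let $c,z$ be flows on $[m]$ and let $\Delta,g\ge1$ be integers with $\|\partial c-\partial z\|_1\le2\Delta$. There is a flow $c'$ with $\partial c'=\partial c$, computable in polynomial time, such that for all $i\ne j$:
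\begin{itemize}[noitemsep,topsep=2pt]
\item $c'_{ij}$ lies between $z_{ij}$ and $c_{ij}$, and $|c'_{ij}-z_{ij}|\le\Delta+2gm^2$,
\item either $c'_{ij}=c_{ij}$, or $c'_{ij}$ differs by at least $g$ from both $c_{ij}$ and $z_{ij}$.
\end{itemize}
\end{lemma}
\begin{proof}
Reverse every pair $(i,j)$ with $c_{ij}<z_{ij}$. Then $|c-z|$ is a non-negative flow with total surplus at most $\Delta$ in a multigraph with at most $m^2$ arcs. Decompose it into at most $\Delta$ simple paths of value one and at most $m^2$ simple cycles with positive integer multiplicities. Lower every multiplicity that is at least $2g$ to $g$. Restore the signs and add $z$ to obtain $c'$.

Only cycles were changed, so $\partial c'=\partial c$, and the first property is immediate. If $(i,j)$ lies on no lowered cycle, then $c'_{ij}=c_{ij}$. Otherwise at least $g$ units of the difference were removed and at least $g$ were kept.\qed
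\end{proof}

\subsection{Hubs and skeletons}

A \emph{labelling} is a map $h:V^+\cup V^-\to\{0\}\cup[m]$. The elements of $[m]$ are the \emph{hubs}, and copies with label $0$ are \emph{exceptional}. Let $V_j^+\subseteq V^+$ and $V_j^-\subseteq V^-$ be the copies with label $j$. The \emph{imbalance} of hub $j$ is $b(j)=|V_j^+|-|V_j^-|$.

The \emph{type} of an arc $uv$ is $(h(u^+),h(v^-))$. The arc is \emph{exceptional} if its type contains $0$, \emph{internal} if its type is $(j,j)$ for a hub $j$, and \emph{crossing} otherwise.

Let $P$ be a set of arcs that covers every copy at most once. We write $\partial P(j)$ for the number of covered copies in $V_j^+$ minus the number of covered copies in $V_j^-$. The undirected graph $\Gamma(P)$ has vertex set $V\cup[m]$. It has an edge for every arc of $P$, and an edge between $v$ and $h(a)$ for every uncovered, non-exceptional copy $a$ of $v$.

\begin{definition}
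A \emph{skeleton} is a linear forest $P$ such that $P$ covers all exceptional copies, $\partial P=b$, and $\Gamma(P)$ is connected.
\end{definition}

If a linear forest covers all exceptional copies, then its path from $u$ to $v$ is attached in $\Gamma(P)$ to the hubs $h(u^-)$ and $h(v^+)$ and to nothing else. We say that the path \emph{links} these two hubs. So $\Gamma(P)$ is connected exactly when the links connect all hubs.

\begin{lemma}\label{lem:hubs}
There is an absolute constant $C\in\N$ with the following property. Let $G$ be $(K,k)$-spread, let $\rho\ge1$ be an integer, and suppose $n\ge(K\rho)^Ck$. Put $\Delta=K^Ck$ and $t=n/(K\rho)^C$. In deterministic polynomial time one can compute a labelling with $m\le8K$ hubs, a set of \emph{reserved} copies, a flow $z$ on $[m]$, and arc sets $R_{ij}$ such that:
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=*,topsep=2pt]
\item\label{H1} At most $\Delta$ copies are exceptional, and $\|b-\partial z\|_1\le\Delta$.
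\item\label{H2} Every $z_{ij}$ is $0$ or at least $k$. The set $R_{ij}$ consists of $\rho z_{ij}$ arcs of type $(i,j)$ that cover only reserved copies. The arcs in $\bigcup R_{ij}$ are pairwise vertex-disjoint.
\item\label{H3} Every $V_j^+$ has more than $t$ unreserved copies. Suppose that $L\subseteq V_j^+$ and $R\subseteq V_j^-$ have equal size and together omit at most $t$ unreserved copies of hub $j$. Then for every bijection $\pi:R\to L$ there is a bijection $M:L\to R$, given by arcs of $G$, such that $\pi\circ M$ is a cyclic permutation of $L$.
\end{enumerate}
\end{lemma}

It is essential that $\Delta$ does not depend on $\rho$. We prove Lemma~\ref{lem:hubs} in Section~\ref{sec:hubs}. For the rest of this section set
\[
d=\Delta+4m^3,\qquad s=\Delta+3m^2d,\qquad s'=27(m+1)^6s .
\]
Since $m\le8K$, there is an absolute constant $C'\in\N$ with $s'\le K^{C'}k$. We choose $\rho=K^{C'}+1$. If $n<2\rho(K\rho)^Ck$, then $G$ itself is the desired kernel. Otherwise we apply Lemma~\ref{lem:hubs} and have
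\begin{equation}\label{eq:room}
t\ge2s',\qquad\text{and}\qquad|R_{ij}|\ge z_{ij}+s'\ \text{ whenever }z_{ij}>0 .
\end{equation}

\begin{lemma}\label{lem:extend}
If some skeleton covers at most $t$ unreserved copies, then $G$ is Hamiltonian.
\end{lemma}
\begin{proof}
Let $P$ be the skeleton. As $\partial P=b$, the uncovered copies of each hub form sets $L,R$ to which~\ref{H3} applies. Using it with arbitrary bijections, we match the uncovered copies within each hub. This extends $P$ to a collection of disjoint cycles covering $V$.

Now treat the hubs one at a time. When the matching of hub $j$ is deleted, the cycles that used it fall apart into paths. Let $\pi$ map $u^-$ to $v^+$ for each such path from $u$ to $v$. Then~\ref{H3} gives a new matching that joins all these paths into one cycle. Afterwards all neighbours of $j$ in $\Gamma(P)$ lie on a common cycle. The partition of $V$ into cycles only becomes coarser, so this stays true. The two ends of an arc of $P$ also lie on a common cycle. Since $\Gamma(P)$ is connected, a single cycle remains at the end.\qed
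\end{proof}

\subsection{A small certificate of Hamiltonicity}

The part of the relaxed flow that we freeze is $\bar z_{ij}=\max\{z_{ij}-d-m,\,0\}$.

\begin{definition}
A \emph{plan} is a linear forest $P$ with at most $s$ arcs such that $P$ covers all exceptional copies, $\partial P=b-\partial\bar z$, and $\Gamma(P)$ is connected.
\end{definition}

\begin{lemma}\label{lem:plan}
If $G$ is Hamiltonian, then it has a plan.
\end{lemma}
\begin{proof}
Let $H$ be a Hamiltonian cycle, let $H_0$ be its set of exceptional arcs, and let the flow $c$ count its crossing arcs by type. Then $b=\partial H=\partial H_0+\partial c$ and $\|\partial H_0\|_1\le|H_0|\le\Delta$. So $\|\partial c-\partial z\|_1\le2\Delta$ by~\ref{H1}. Lemma~\ref{lem:prox} with $g=2m$ gives a flow $c'$ with $|c'_{ij}-z_{ij}|\le d$. Each crossing type $(i,j)$ is of one of three kinds:
\begin{itemize}[noitemsep,topsep=2pt]
\item \emph{rigid}: $z_{ij}=0$ and $c'_{ij}=c_{ij}\le d$,
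\item \emph{slack}: $z_{ij}=0$ and $2m\le c'_{ij}\le c_{ij}-2m$,
\item \emph{free}: $z_{ij}>0$. In this case $c'_{ij}\ge\min\{c_{ij},2m\}$.
\end{itemize}

\begin{numclaim}
There is a linear forest $T\subseteq H$ with $\Gamma(T)$ connected that consists of $H_0$, all arcs of $H$ of rigid type, and at most $m$ arcs of each slack or free type.
\end{numclaim}
\begin{subproof}
Consider the sets $T\subseteq H$ of non-internal arcs that contain $H_0$ and all arcs of rigid type, and that satisfy:
\begin{itemize}[topsep=2pt]
\item[$(*)$] if an arc of $H\setminus T$ has type $(i,j)$, then $i$ and $j$ lie in the same component of $\Gamma(T)$.
\end{itemize}
The set of all non-internal arcs of $H$ qualifies. Let $T$ be a minimal such set. Choose at most $m-1$ paths of $T$ whose links connect the same pairs of hubs as $\Gamma(T)$ does, and call them \emph{essential}. (If $T=H$ there are none.)

Suppose that $T$ has more than $m$ arcs of some slack or free type $(i,j)$. Then two of them, $f$ and $f'$, lie on the same essential path or both lie on no essential path. Let $T'=T\setminus\{f,f'\}$. We show that hubs connected in $\Gamma(T)$ remain connected in $\Gamma(T')$, and that $i$ and $j$ are connected in $\Gamma(T')$. Then $T'$ satisfies $(*)$, which contradicts minimality.

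In the first case, say the path links $i_0$ and $j_0$. It breaks into three paths, which link $i_0$ and $i$, then $j$ and $i$, and then $j$ and $j_0$. The other essential paths are unchanged, so both statements hold.

In the second case all essential paths survive, which gives the first statement. Follow $H$ from the head of $f$ to the tail of $f'$. Every arc on the way lies in $T'$ or in $H\setminus T$. Its ends are therefore connected in $\Gamma(T')$, either directly or by $(*)$ and the first statement. The head of $f$ is adjacent to $j$ and the tail of $f'$ is adjacent to $i$, which gives the second statement.

Hence $T$ has at most $m$ arcs of each slack or free type, and $|T|\le\Delta+m^2d<t$. So $T\ne H$, which makes $T$ a linear forest, and by~\ref{H3} every hub has an uncovered copy. By $(*)$ the ends of every arc of $H$ are connected in $\Gamma(T)$. Thus $\Gamma(T)$ is connected.
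\end{subproof}

Fix at most $m-1$ essential paths of $T$ whose links connect all hubs. Let $T_{ij}$ be the number of arcs of type $(i,j)$ in $T$. We obtain $P$ by adding arcs that do not touch these paths.

For each slack type we add $c'_{ij}-T_{ij}\ge0$ arcs of that type from $H\setminus T$. There are enough of them, since at most $2(m-1)$ arcs of $H\setminus T$ touch an essential path and $c'_{ij}\le c_{ij}-2m$.

Then, for each free type, we add $c'_{ij}-T_{ij}-\bar z_{ij}$ arcs from $R_{ij}$. This number is non-negative. Indeed, if $\bar z_{ij}=0$ then $c'_{ij}\ge\min\{c_{ij},2m\}\ge T_{ij}$, and otherwise $c'_{ij}-T_{ij}\ge z_{ij}-d-m=\bar z_{ij}$.

In total $P$ gets $c'_{ij}-\bar z_{ij}\le2d+m\le3d$ arcs of each crossing type, so $|P|\le s$. By~\eqref{eq:room}, and as $s'\ge3d+2s+m$, the arcs from the sets $R_{ij}$ can be chosen vertex-disjoint from the other arcs of $P$ and from the essential paths. The other arcs form a proper subset of $H$. So $P$ is a linear forest. The essential paths are paths of $P$, so $\Gamma(P)$ is connected. Finally,
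$\partial P=\partial H_0+\partial c'-\partial\bar z=b-\partial\bar z$.\qed
\end{proof}

\subsection{Kernel with $K^{\Oh(1)}k$ vertices}

The \emph{class} of a vertex $v$ is the pair $(h(v^-),h(v^+))$. We also use the word for the set of all vertices with that pair. A class is \emph{common} if it has more than $2s$ vertices. A class that involves the label $0$ has at most $\Delta\le s$ vertices and is not common. We mark vertices in three steps.
\begin{enumerate}[topsep=2pt]
\item Mark $2s+1$ vertices of each common class, and all vertices of the other classes.
\item For each ordered pair of classes, greedily pick vertex-disjoint arcs from the first class to the second until there are $2s+1$ of them or no more can be added. Mark their ends. Let $X_1$ be the set of vertices marked so far.
\item For each class $Q$, form a bipartite graph between the copies of vertices in $X_1$ and the vertices in $Q\setminus X_1$. Join $a$ to $v$ if some arc covers $a$ and has $v$ as its other end. Compute a maximum matching $M_Q$ and mark the matched vertices of $Q\setminus X_1$.
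\end{enumerate}
Let $X$ be the set of all marked vertices. We have $|X_1|\le3(m+1)^4(2s+1)$ and $|X|\le3(m+1)^2|X_1|\le s'$.

\begin{lemma}\label{lem:mark}
If $G$ has a plan, then it has a plan whose arcs all lie in $G[X]$.
\end{lemma}
\begin{proof}
We modify a plan $P$ by two operations.

First, suppose $uv\in P$ has no end in $X_1$. Then Step~2 found $2s+1$ disjoint arcs between the classes of $u$ and $v$, and one of them is vertex-disjoint from all arcs of $P$. We replace $uv$ by this arc. We repeat this until every arc of $P$ has an end in $X_1$.

Second, we treat each class $Q$ in turn. By K\H{o}nig's theorem the bipartite graph of Step~3 has a vertex cover $B'\cup Q'$ such that $Q'$ consists of matched vertices of $Q\setminus X_1$, and $M_Q$ matches the set of copies $B'$ to vertices outside $Q'$. For every arc of $P$ that covers some $a\in B'$ and has its other end in $Q\setminus X_1$, we move that end to the partner of $a$ in $M_Q$. All these moves are made simultaneously. Every other arc of $P$ that meets $Q\setminus X_1$ does so in $Q'\subseteq X$. So each new end lies on exactly one arc.

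Let $P'$ be the result of one such operation. Every new arc has an end that lies on no other arc, so $P'$ is a linear forest. The size, the types of the arcs and the covering of exceptional copies are unchanged. It remains to check connectivity.

Call the old and new positions of the moved ends \emph{touched}. A touched vertex has a common class and lies on at most one arc of $P'$. So in $\Gamma(P')$ it is adjacent to one of the two hubs of its class. These hubs are linked by a vertex of that class that lies on no arc of $P'$. Hence a touched vertex is connected to both its hubs, and the old and new positions of a moved end are connected to each other. An edge of $\Gamma(P)$ that is missing in $\Gamma(P')$ is a replaced arc or joins a touched vertex to one of its hubs. In both cases its ends are connected in $\Gamma(P')$. So $\Gamma(P')$ is connected.\qed
\end{proof}

\restate{thm:spread}{\textsc{Directed Hamiltonicity} on $(K,k)$-spread digraphs has a kernel with $K^{\Oh(1)}k$ vertices.}

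\begin{proof}
By~\eqref{eq:room} we can choose $\bar z_{ij}$ arcs of each $R_{ij}$ that avoid $X$. Let $Z$ be the set of all chosen arcs. An \emph{item} is a path of $Z$ outside $X$, that is, an arc of $Z$ or a vertex outside $X$ that lies on no arc of $Z$. An item from $u$ to $v$ has class $(h(u^-),h(v^+))\in[m]^2$. Let $y_{ij}$ be the number of items of class $(i,j)$, and regard the values with $i\ne j$ as a flow $y$.

Let $b_X$ be the imbalance counted on copies of vertices in $X$ only. Counting the copies that $Z$ leaves uncovered gives
\begin{equation}\label{eq:items}
b-\partial\bar z=b_X-\partial y .
\end{equation}
Therefore $\|\partial y\|_1\le2|X|+\Delta+2m^2(d+m)\le4s'$. We apply Lemma~\ref{lem:prox} a second time, now to $y$ and the zero flow, with $g=1$. It gives a flow $y'$ with $\partial y'=\partial y$, with the same support as $y$, and with $y'_{ij}\le2s'+2m^2$. We also put $y'_{jj}=\min\{y_{jj},1\}$.

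The kernel $G'$ consists of $X$, with its labels, and $y'_{ij}$ \emph{new} vertices of class $(i,j)$ for all $i,j\in[m]$. Its arcs are those of $G[X]$, together with all $uv$ such that $u\ne v$ and $h(u^+)=h(v^-)\ne0$. It has at most $s'+m^2(2s'+2m^2)=K^{\Oh(1)}k$ vertices and is computed in polynomial time.

By~\eqref{eq:items} the imbalance of $G'$ is $b-\partial\bar z$. The same classes occur among the new vertices as among the items. Hence for every linear forest $P$ in $G[X]$,
\begin{equation}\label{eq:equiv}
P\text{ is a skeleton of }G'\iff P\cup Z\text{ is a skeleton of }G .
\end{equation}
By~\ref{H3} and~\eqref{eq:room}, each hub has an unreserved copy of a vertex outside $X$. So each hub occurs in the class of some item, and thus of some new vertex.

Suppose $G$ is Hamiltonian. By Lemmas~\ref{lem:plan} and~\ref{lem:mark} there is a plan $P$ in $G[X]$. Every vertex outside $X$ has a common class, and by Step~1 some vertex of $X$ in that class lies on no arc of $P$. So the paths inside $X$ already connect all hubs, and $P\cup Z$ is a skeleton of $G$. By~\eqref{eq:equiv}, $P$ is a skeleton of $G'$. Represent each of its paths in $G'$, from $u$ to $v$, by an arc from $h(u^-)$ to $h(v^+)$. The resulting multigraph on $[m]$ is connected and balanced. An Euler tour orders the paths so that consecutive ones are joined by internal arcs of $G'$. This is a Hamiltonian cycle of $G'$.

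Conversely, let $P$ be the set of non-internal arcs of a Hamiltonian cycle of $G'$. These are arcs of $G[X]$. They form a linear forest, because the cycle also visits new vertices, and they cover all exceptional copies. The internal arcs of the cycle match the uncovered copies within each hub, so $\partial P$ equals the imbalance of $G'$. Consecutive vertices of the cycle are connected in $\Gamma(P)$, and every hub is adjacent to a new vertex. So $P$ is a skeleton of $G'$, and $P\cup Z$ is a skeleton of $G$. It covers at most $2|X|\le t$ unreserved copies, so $G$ is Hamiltonian by Lemma~\ref{lem:extend}.\qed
\end{proof}

\section{Constructing the hubs}\label{sec:hubs}

In this section we prove Lemma~\ref{lem:hubs}. We use the constants
\[
\theta=\frac1{100K^2},\quad\varphi=\frac{\theta^2}{200K},\quad\gamma=\frac{\varphi^2}{72},\quad\delta=\frac{\gamma}{100},\quad\eps=\frac{\delta\varphi}{3},
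\]
which are $K^{-\Oh(1)}$ and do not depend on $\rho$, and
\[
\eta=\frac{\eps^4}{2048K^2\rho},\qquad\kappa=\frac{4K}{\eta^2}.
\]
We say ``as $n$ is large'' for inequalities that follow from $n\ge(K\rho)^Ck$ once the absolute constant $C$ is large enough.

Find $D$ and a subgraph as in the definition of spread digraphs, using one maximum flow computation for each value of $D$. For each arc $uv$ of this subgraph, give the edge $u^+v^-$ weight $1/D$. This defines a weighted bipartite graph $x$ on the copies. Its weights are at most $K/n$. The weighted degrees $x(a)$ are at most $1$, and $\sum_a(1-x(a))\le2k$.

Declare the copies with $x(a)<1-\eps/2$ exceptional and delete them from $x$. There are at most $4k/\eps$ of them. As $n$ is large, the deletion lowers every other degree by at most $\eps/2$. From now on ``copy'' means a remaining copy, and we have
\begin{equation}\label{eq:load}
1-\eps\le x(a)\le1,\qquad\sum_a(1-x(a))\le6k/\eps .
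\end{equation}

\subsection{Expanding clusters}

\begin{numclaim}\label{cl:clusters}
In polynomial time the copies can be partitioned into clusters $C_1,\dots,C_m$, each of size at least $n/(4K)$, such that $x(S,C_j\setminus S)\ge\varphi\min\{|S|,|C_j\setminus S|\}$ for all $S\subseteq C_j$. In particular, $m\le8K$.
\end{numclaim}
\begin{subproof}
Start with a single piece that contains all copies. Call a piece \emph{big} if it has at least $n/(4K)$ elements. In the graph induced by a big piece, add loops to make all degrees $1$, and run the algorithm of Theorem~\ref{thm:cheeger}. If the cut it finds has conductance at most $\theta$, split the piece along this cut. When no big piece can be split, each has conductance at least $\theta^2/9$.

Charge every split to its smaller side, at most $\theta$ per copy. A copy is charged at most $1+\log_2(8K)\le3K$ times. So the total weight between pieces is at most $6\theta Kn$. A copy in a small piece has weight at most $1/4$ inside its piece, and hence at least $1/2$ to other pieces. The small pieces thus contain at most $24\theta Kn\le n/(4K)$ copies in total. It follows that each of these copies has weight at least $1/2$ to the big pieces, and at least $1/(16K)$ to one of them. We attach it to such a piece.

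Let the cluster $C_j$ arise from the big piece $B$, let $S\subseteq C_j$, and put $w=x(S,C_j\setminus S)$. By symmetry assume $|S\cap B|\le|B|/2$. Then $|S\cap B|\le9w/\theta^2$. Moreover,
\[
\frac{|S\setminus B|}{16K}\le x(S\setminus B,B)\le w+|S\cap B| .
\]
Together these give $|S|\le200Kw/\theta^2=w/\varphi$.
\end{subproof}

The \emph{home} of a copy is the index of its cluster. A copy $a\notin C_j$ \emph{sees} $j$ if $x(a,C_j)\ge\eta$. We distribute the edge weights over weighted graphs $x^1,\dots,x^m$. An edge inside $C_j$ goes to $x^j$. For an edge between $a\in C_i$ and $a'\in C_j$ with $i\ne j$ there are three cases:
\begin{itemize}[noitemsep,topsep=2pt]
\item if $a$ sees $j$ and $a'$ sees $i$, then $x^i$ and $x^j$ each get half of its weight,
\item if only $a$ sees $j$, it goes to $x^j$, and if only $a'$ sees $i$, it goes to $x^i$,
\item otherwise it goes to neither and is called \emph{light}.
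\end{itemize}
The light edges between one copy and one cluster weigh less than $\eta$ in total. Let $w_{ij}$ be the weight of the light edges between $C_i\cap V^+$ and $C_j\cap V^-$.

Let $q_j(a)$ be the degree of $a$ in $x^j$. It is at least $\varphi$ if $a\in C_j$, by Claim~\ref{cl:clusters}. Otherwise it is $0$ or at least $\eta/2$. On the copies with $q_j>0$ define the matrices
\[
N_j(a,a')=\frac{x^j_{aa'}}{\sqrt{q_j(a)q_j(a')}},\qquad W_j(a,a')=\frac{x^j_{aa'}}{q_j(a)q_j(a')},
\]
with rows in $V^+$ and columns in $V^-$. The entries of $W_j$ are at most $\kappa/n$. We write $\sigma_2$ for the second largest singular value.

\begin{numclaim}\label{cl:gap}
$\sigma_2(N_j)\le1-4\gamma$.
\end{numclaim}
\begin{subproof}
Let $S$ be one side of a cut of weight $w$ in $x^j$, with $|S\cap C_j|\le|C_j|/2$. By Claim~\ref{cl:clusters}, $\vol(S\cap C_j)\le|S\cap C_j|\le w/\varphi$. Every edge of $x^j$ has an end in $C_j$, so $\vol(S\setminus C_j)\le w+\vol(S\cap C_j)$. Hence $x^j$ has conductance at least $\varphi/3$. Theorem~\ref{thm:cheeger} gives $1-\sigma_2(N_j)\ge\varphi^2/18=4\gamma$.
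\end{subproof}

For $a\notin C_j$ put $p_j(a)=q_j(a)$, and for $a\in C_j$ put $p_j(a)=1-\sum_{i\ne j}q_i(a)$. In the second case $p_j(a)-q_j(a)$ equals $1-x(a)$ plus the light weight at $a$. So it lies between $0$ and $\eps+m\eta\le2\eps$. The degrees $q_j$ have the same sum on $V^+$ as on $V^-$. With~\eqref{eq:load}, and with $\partial w$ defined as for flows, we get
\begin{equation}\label{eq:fracbal}
\sum_{j=1}^m\Bigl|\sum_{a\in V^+}p_j(a)-\sum_{a\in V^-}p_j(a)-\partial w(j)\Bigr|\le6k/\eps .
\end{equation}

\subsection{Rounding}

We now round the fractional labelling $p$. The number of copies that must leave a cluster can be large compared with its expansion, so they cannot be chosen arbitrarily. Let every copy $a$ independently choose one of the following roles:
\begin{itemize}[noitemsep,topsep=2pt]
\item for each $j$ other than its home, \emph{guest of $j$} with probability $(1-\eps)q_j(a)$, and \emph{candidate for $j$} with probability $2\eps q_j(a)$,
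\item \emph{reserved} with probability $\eps$,
\item \emph{resident} with the remaining probability.
\end{itemize}
For $a\in C_j$ the last probability is at least $q_j(a)-2\eps>0$.

Let $F_j$ consist of the guests of $j$ and the residents in $C_j$. Let $\bar F_j\supseteq F_j$ consist of the guests of $j$, the candidates for $j$, and the copies in $C_j$ that are not guests. For $a\in C_j$ we have $\Pr[a\in\bar F_j]\le p_j(a)+\eps\le q_j(a)+3\eps$. Since $3\eps=\delta\varphi$, all $a$ and $j$ satisfy
\begin{equation}\label{eq:prob}
(1-\delta)q_j(a)\le\Pr[a\in F_j]\le\Pr[a\in\bar F_j]\le(1+\delta)q_j(a).
\end{equation}
Let $E_j^+$ and $E_j^-$ be the diagonal matrices, indexed by the rows and by the columns of $N_j$, whose entry at $a$ is $1/q_j(a)$ if $a\in\bar F_j$ and $0$ otherwise. Put $\beta=8m^2/\eps$. We track the following random variables, each with a \emph{tolerance}.
\begin{enumerate}[label=(\alph*),topsep=2pt]
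\item\label{va} For each row and each column of each $W_j$, the sum of its entries at positions in $F_j$, and the same sum for $\bar F_j$. The tolerance is $\delta$.
\item\label{vb} Each entry of $N_jE_j^-N_j^{\mathsf T}$ and of $N_j^{\mathsf T}E_j^+N_j$. The tolerance is $\delta\eta/(2n)$.
\item\label{vc} For each side $V^\pm$ and all $i\ne j$, the number of guests of $j$ in $C_i\cap V^\pm$, and the number of guests of $j$ and candidates for $j$ in that set. The tolerance is $\eps\omega+\beta$, where $\omega=\omega_{ij}^\pm=\sum_{a\in C_i\cap V^\pm}q_j(a)$.
\item\label{vd} For all $i\ne j$ with $w_{ij}\ge k$, the weight of the edges counted in $w_{ij}$ that have two reserved ends. Its mean is $\eps^2w_{ij}$, and the tolerance is $\eps^2w_{ij}/2$.
\end{enumerate}

\begin{numclaim}\label{cl:round}
In deterministic polynomial time one can choose the roles so that each of these variables differs from its mean by less than its tolerance.
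\end{numclaim}
\begin{subproof}
Divide the deviation of each variable from its mean by its tolerance. Let $\Psi$ be the sum of the sixth powers of these ratios for~\ref{va} and~\ref{vb}, plus the sum of their squares for~\ref{vc} and~\ref{vd}. It suffices to find an outcome with $\Psi<1$.

A ratio in~\ref{va} or~\ref{vb} is a sum of at most $n$ independent terms of mean zero and absolute value at most $J/n$, where $J=16K^2/(\delta\eta^4)$. In the expansion of its sixth power, only products in which no index occurs exactly once have non-zero mean. So its sixth moment is $\Oh(J^6/n^3)$. There are $\Oh(mn^2)$ such variables. As $n$ is large, they contribute at most $1/4$ to $\mathbb E\Psi$.

A variable in~\ref{vc} has variance at most $2\omega$, and $(\eps\omega+\beta)^2\ge4\eps\omega\beta$. So it contributes at most $1/(2\eps\beta)=1/(16m^2)$. There are at most $4m^2$ of them.

In~\ref{vd}, only edges with a common end are correlated, so the variance is at most $2\eta w_{ij}$. As $w_{ij}\ge1$, the contribution is at most $8\eta/\eps^4\le1/(4m^2)$. There are at most $m^2$ such variables.

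Hence $\mathbb E\Psi\le3/4$. The function $\Psi$ is an explicit polynomial of degree at most six, with rational coefficients, in the indicators of the roles. Its conditional expectations can therefore be computed in polynomial time. We fix the roles one at a time without increasing the conditional expectation (see~\cite{AS} for this method).
\end{subproof}

Fix these roles. By~\ref{vc}, the set $C_i\cap V^\pm$ has at most $\omega+\beta$ guests of $j$, and at least $\omega-\beta$ guests and candidates together. So we can \emph{accept} some of the candidates such that the number of guests and accepted candidates is within $\beta+1$ of $\omega$.

The guests of $j$ and the accepted candidates for $j$ get label $j$. Every other copy is labelled with its home. Then all copies in $F_j$ are unreserved and have label $j$, and all copies with label $j$ lie in $\bar F_j$. Finally, put $z_{ij}=\lfloor w_{ij}\rfloor$ if $w_{ij}\ge k$, and $z_{ij}=0$ otherwise.

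\subsection{Verifying the three properties}

\begin{proof}[of Lemma~\ref{lem:hubs}]
\emph{Property~\ref{H1}.} There are at most $4k/\eps$ exceptional copies. Comparing $|V_j^\pm|$ with $\sum_{a\in V^\pm}p_j(a)$, and using~\eqref{eq:fracbal} and $|w_{ij}-z_{ij}|\le k$, we get
\[
\|b-\partial z\|_1\le4m^2(\beta+1)+6k/\eps+2m^2k .
\]
Both bounds are $K^{\Oh(1)}k$ and do not depend on $\rho$.

\smallskip\noindent
\emph{Property~\ref{H2}.} Treat the types with $z_{ij}>0$ in order of increasing $w_{ij}$. Choose the arcs of $R_{ij}$ greedily among the edges counted in~\ref{vd}, whose weight exceeds $\eps^2w_{ij}/2$. While $(i,j)$ is treated, at most $m^2\rho w_{ij}$ arcs have been chosen overall. The ends of each have four copies, and each copy meets weight less than $\eta$ of the edges counted in $w_{ij}$. So the blocked weight is at most $4\eta m^2\rho w_{ij}\le\eps^2w_{ij}/2$, and another arc is always available.

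\smallskip\noindent
\emph{Property~\ref{H3}.} Fix a hub and drop its index. For large $C$ we have $t\le\delta n/\kappa$. Note that $\sum_{a'}W(a,a')q(a')=1$, and likewise for columns. By~\eqref{eq:prob} and~\ref{va}, every row and column of $W$ therefore has sum at least $1-2\delta$ on $F$ and at most $1+2\delta$ on $\bar F$. In particular, $F$ has at least $(1-2\delta)n/\kappa>t$ copies on each side.

Let $L,R$ be as in~\ref{H3}, let $r=|L|=|R|$, and let $W'$ be the submatrix of $W$ on $L\times R$. Its row and column sums lie in $[1-3\delta,1+3\delta]$, and $n/(2\kappa)\le r\le n$.

\begin{numclaim}\label{cl:mix}
Let $S\subseteq L$, $T\subseteq R$ and $\ell\ge0$ satisfy $|S|+|T|\ge r-\ell$. Then the total weight of $W'$ on $S\times T$ satisfies $W'(S,T)\ge\frac{\gamma}{20}\min\{|S|,|T|\}-\ell$.
\end{numclaim}
\begin{subproof}
By~\ref{vb}, the two matrices there differ from their means by at most $\delta\eta/2$ in operator norm. With~\eqref{eq:prob} this gives
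\[
N^{\mathsf T}E^+N\preceq(1+\delta)N^{\mathsf T}N+\tfrac{\delta\eta}2I,\qquad NE^-N^{\mathsf T}\preceq(1+\delta)NN^{\mathsf T}+\tfrac{\delta\eta}2I .
\]
The matrix $\bar W=(E^+)^{1/2}N(E^-)^{1/2}$ is the restriction of $W$ to $\bar F$, padded with zeros. Using $\|E^-\|\le2/\eta$, the two inequalities in turn, and Claim~\ref{cl:gap},
\[
\sigma_2(\bar W)^2\le(1+\delta)\,\sigma_2\bigl(N(E^-)^{1/2}\bigr)^2+\delta\le\sigma_2(N)^2+6\delta\le1-2\gamma .
\]
As $W'$ is a submatrix of $\bar W$, we get $\sigma_2(W')\le1-\gamma$. After normalizing $W'$ by its own row and column sums, the second singular value is at most $(1-\gamma)/(1-3\delta)\le1-\gamma/2$. By Theorem~\ref{thm:cheeger}, the weighted bipartite graph $W'$ has conductance at least $\gamma/4$.

By symmetry assume $|S|\le|T|$. The set $S\cup(R\setminus T)$ and its complement both have volume at least $(1-3\delta)|S|$. Hence
\begin{align*}
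\tfrac\gamma5|S|&\le W'(S,T)+W'(L\setminus S,R\setminus T)\\
&=2W'(S,T)+\vol(R\setminus T)-\vol(S)\le2W'(S,T)+6\delta|S|+2\ell ,
\end{align*}
where the last step uses $|R\setminus T|\le|S|+\ell$. Since $6\delta\le\gamma/10$, the claim follows.
\end{subproof}

Given $\pi$, identify every $a'\in R$ with $\pi(a')\in L$. The positive entries of $W'$, with loops deleted, then define a digraph $G_\pi$ on $r$ vertices. A Hamiltonian cycle of $G_\pi$ gives the bijection $M$ that we need. Put
\[
\xi=\frac1{2\kappa},\qquad\tau=\frac\xi{16},\qquad\nu=\frac{\gamma\tau}{200\kappa}.
\]
As $n$ is large, $\nu r\ge1$ and $\nu>4(\ln^2r/r)^{1/13}$. The entries of $W'$ are at most $\kappa/r$, so all in- and out-degrees of $G_\pi$ are at least $(1-3\delta)r/\kappa-1\ge\xi r$.

Suppose $G_\pi$ is not a robust $(\nu,\tau)$-outexpander. Then there is a set $S$ with $\tau r\le|S|\le(1-\tau)r$ such that the set $T$ of vertices with fewer than $\nu r$ in-neighbours in $S$ has size $|T|>r-|S|-\nu r\ge\tau r/2$. Claim~\ref{cl:mix} gives $W'(S,T)\ge\gamma\tau r/40-\nu r$. On the other hand, counting the deleted loops as well, $W'(S,T)\le r(\nu r+1)\kappa/r\le2\kappa\nu r$. So $\gamma\tau/40\le3\kappa\nu=3\gamma\tau/200$, which is false. Theorem~\ref{thm:LP} now shows that $G_\pi$ is Hamiltonian.\qed
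\end{proof}

\section{Conclusion and Further Research}\label{sec:conc}

We showed that Hamiltonicity has a kernel with a linear number of vertices below the conditions of Ghouila-Houri and Woodall, and hence also below those of Dirac and Ore. The underlying reason is that, on the level of hubs, some Hamiltonian cycle stays close to a fractional cycle factor. Three questions remain.

First, the constant in our bound $\Oh(k)$ is very large, and we have treated only the decision problem. Does a direct analysis of the digraphs with degrees close to $n/2$ give a practical algorithm that also outputs the cycle?

Second, what happens below the conditions on the total degree $d^+(v)+d^-(v)$, such as Meyniel's~\cite{Meyniel}? These classes contain all tournaments, which need not be spread, so our method does not apply as it stands.

Third, can the bound in Theorem~\ref{thm:spread} be made linear in $K$ as well?

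\appendix
\section{Results from the Literature}\label{app:tools}

Apart from textbook facts on flows, matchings and singular values, the kernels rely on the following three theorems.

\begin{theorem}[Ghouila-Houri~\cite{GH}]\label{thm:GH}
A digraph on $n\ge2$ vertices in which all in- and out-degrees are at least $n/2$ is Hamiltonian.
\end{theorem}

Consider an undirected graph with non-negative edge weights $w$, possibly with loops, and with positive weighted degrees. The volume $\vol(S)$ is the sum of the degrees in $S$. The \emph{conductance} of a cut $(S,\bar S)$ is $w(S,\bar S)/\min\{\vol(S),\vol(\bar S)\}$, and the conductance $\Phi$ of the graph is the minimum over all cuts. Let $\lambda$ be the second largest eigenvalue of the normalized adjacency matrix, whose entries are $w_{uv}/\sqrt{\deg(u)\deg(v)}$. For a bipartite graph with at least two vertices on each side, $\lambda$ is the second singular value of the off-diagonal block of this matrix.

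\begin{theorem}[Cheeger's inequality, see~\cite{Chung,SJ}]\label{thm:cheeger}
We have $\Phi^2/2\le1-\lambda\le2\Phi$. For rational weights, a cut of conductance at most $3\sqrt\Phi$ can be found in deterministic polynomial time.
\end{theorem}

The sweep cut of an exact eigenvector has conductance at most $2\sqrt\Phi$. The constant $3$ leaves room for computing the eigenvector approximately.

A digraph on $r$ vertices is a \emph{robust $(\nu,\tau)$-outexpander} if, for every vertex set $S$ with $\tau r\le|S|\le(1-\tau)r$, at least $|S|+\nu r$ vertices have at least $\nu r$ in-neighbours in $S$.

\begin{theorem}[Lo and Patel~\cite{LP}]\label{thm:LP}
Let $4(\ln^2r/r)^{1/13}<\nu\le\tau\le\xi/16<1/16$. Every robust $(\nu,\tau)$-outexpander on $r$ vertices in which all in- and out-degrees are at least $\xi r$ is Hamiltonian.
\end{theorem}

\end{document}
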